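\documentclass[a4paper,12pt]{amsart}

\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb,natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{lemma*}{Lemma}
\newtheorem*{proposition*}{Proposition}
\newcommand{\PP}{\mathsf P}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\tr}{^\mathsf{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\intr}{int}

\title[Halfspace depth and halfspace probabilities]{Halfspace depth determines halfspace probabilities up to a factor of $d$, and no better}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two distributions in $\R^d$ with the same halfspace depth differ on a halfspace by at most $(d-1)/(d+1)$. We prove this bound, and show that it is attained and remains optimal under bounded support. We also decide which distributions with a Cauchy component are characterized by their depth, and decompose asymmetric heavy-tailed densities into singular distributions of the same depth.
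\end{abstract}

\maketitle

Let $X$ be a random vector in $\R^d$ with law $P$, let $\Sph$ be the unit sphere, and write $H(u,t)=\{y\in\R^d\colon u\tr y\ge t\}$. The halfspace depth \citep{Tukey1975} of a point $x$ is
\[ D(x;P)=\inf_{u\in\Sph}P\left(H(u,u\tr x)\right). \]
Any open or closed halfspace that contains $x$ has probability at least $D(x;P)$. The depth is upper semicontinuous and attains its maximum, and the regions $D_\alpha=\{x\colon D(x;P)\ge\alpha\}$, $\alpha>0$, are compact and convex; see \citet{Donoho_Gasko1992} and \citet{Rousseeuw_Ruts1999}.

We say that $P$ is characterized by its depth if no other distribution has the same depth at all points. Results of this type were obtained for finitely supported measures by \citet{Struyf_Rousseeuw1999}, \citet{Koshevoy2002} and \citet{Laketa_Nagy2021}, and for measures with smooth depth contours by \citet{Kong_Zuo2010}; a survey is in \citet{Nagy_etal2019}. \citet{Nagy2021} found, for each $d\ge2$, two different symmetric stable laws with the same depth, and asked which distributions are characterized. Further examples, among them two mutually singular finite measures, appear in \citet{Nagy2020} and \citet{Laketa_Nagy2022}.

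Our main result is the optimal quantitative form of Nagy's theorem. It lists all pairs of probabilities that two distributions with the same depth can give to a halfspace. After that we treat bounded supports, and then turn to Nagy's question.

\begin{theorem}\label{range}
Let $d\ge1$ and $p,q\in[0,1]$. There exist distributions $P,Q$ in $\R^d$ with $D(\cdot;P)=D(\cdot;Q)$ and a closed halfspace $H$ with $P(H)=p$, $Q(H)=q$ if and only if
\begin{equation}\label{four}
p\le dq,\qquad q\le dp,\qquad 1-p\le d(1-q),\qquad 1-q\le d(1-p).
\end{equation}
In particular, the largest possible value of $|P(H)-Q(H)|$ is $(d-1)/(d+1)$.
\end{theorem}

\begin{proof}
Let $P$ and $Q$ have the same depth. We first show, by the argument behind the centerpoint theorem \citep{Rado1946}, that for each open or closed halfspace $G$
\begin{equation}\label{helly}
Q(G)<1/(d+1)\quad\mbox{implies}\quad P(G)\le d\,Q(G).
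\end{equation}
Take $Q(G)<\alpha<1/(d+1)$ and a compact convex set $K\subset G$. Each point of $K$ has depth less than $\alpha$, so it lies in an open halfspace of $P$-mass less than $\alpha$. Finitely many such halfspaces $G_1,\dots,G_n$ cover $K$. By Helly's theorem, some $d+1$ or fewer of the sets $K,\R^d\setminus G_1,\dots,\R^d\setminus G_n$ have no common point. One of them must be $K$, because $d+1$ of the $G_i$ cannot cover $\R^d$. Hence $P(K)\le d\alpha$, and \eqref{helly} follows.

Suppose that $p>dq$. Then $q\ge1/(d+1)$ by \eqref{helly}, so $1-p<1/(d+1)$. Apply \eqref{helly} to the complement of $H$, with $P$ and $Q$ exchanged. It gives $1-q\le d(1-p)<d(1-dq)$, that is, $(d^2-1)q<d-1$, a contradiction. The other inequalities in \eqref{four} are obtained in the same way. The sum of the first and the last one is $(d+1)(p-q)\le d-1$, with equality for the pair $p=d/(d+1)$, $q=1/(d+1)$, which satisfies \eqref{four}.

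For the converse we put the mass on rays, as \citet{Nagy2020} did with the coordinate axes. Identify $\R^d$ with $\{x=(x_0,\dots,x_d)\tr\colon\sum_i x_i=0\}$. Let $v_i$ be the orthogonal projection of the basis vector $e_i$ onto this space, and put $\|x\|=\max_i x_i-\min_i x_i$. Let $R>0$ be a random variable such that $S(r)=\PP(R\ge r)$ is continuous and $rS(r)$ is non-decreasing. Let $I$ be uniform on $\{0,\dots,d\}$ and independent of $R$. Denote by $P^\pm$ the law of $\pm Rv_I$, and set $P_\lambda=\lambda P^++(1-\lambda)P^-$ for $\lambda\in[0,1]$. We claim that
\begin{equation}\label{raydepth}
D(x;P_\lambda)=S(\|x\|)/(d+1)\quad\mbox{for all }x\ne0.
\end{equation}

Scale a vector $u\neq0$ of our space so that its positive coordinates sum to $1$. Its negative coordinates then sum to $-1$, and $t=u\tr x\le\|x\|$. Note that $u\tr v_i=u_i$. If $t\le0$, then $H(u,t)$ contains one whole ray of $P^+$ and one of $P^-$, so its mass is at least $1/(d+1)$. If $t>0$, then
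\[ (d+1)P^+(H(u,t))=\sum_{u_i>0}S(t/u_i)\ge\sum_{u_i>0}u_iS(t)=S(t)\ge S(\|x\|), \]
and the negative coordinates give the same bound for $P^-$. Both bounds are equalities for $u=e_i-e_j$, where $x_i-x_j=\|x\|$. This proves \eqref{raydepth}. The measure $P_{1-\lambda}$ is the reflection of $P_\lambda$ in the origin, so these two have the same depth also at $x=0$.

Now let $p,q$ satisfy \eqref{four}, and assume that $c=p+q\in(0,1]$. Let $S(r)$ be equal to $1$, $c/r$, $c$ and $cd/r$ on $[0,c]$, $[c,1]$, $[1,d]$ and $[d,\infty)$, respectively. For $u=(-1,1/d,\dots,1/d)\tr$ and $H=H(u,1)$ we get
\[ P^+(H)=\frac{cd}{d+1},\qquad P^-(H)=\frac{c}{d+1}. \]
By \eqref{four}, $p$ lies between these numbers. Thus $P_\lambda(H)=p$ for some $\lambda$, and then $P_{1-\lambda}(H)=c-p=q$. If $c=0$, let both measures be the point mass at the origin. In either case the boundary of $H$ has no mass, so the pairs with $p+q>1$ are obtained by passing to the opposite halfspace.
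\end{proof}

By \eqref{four}, two distributions with the same depth that are symmetric about the origin, like those of \citet{Nagy2021}, differ on a halfspace by at most $(d-1)/(2d)<1/2$. Without symmetry the difference can be almost twice as large, and it tends to $1$ with the dimension.

The extremal distributions above have no expectation. Nevertheless, no condition on the tails improves the constant.

\begin{theorem}\label{bounded}
For all $d\ge2$ and $0<\eps\le1/8$ there exist distributions $P,Q$ supported in a simplex in $\R^d$, and a closed halfspace $H$, such that $D(\cdot;P)=D(\cdot;Q)$ and
\[ P(H)-Q(H)\ge(1-5\eps)\,\frac{d-1}{d+1}. \]
\end{theorem}

\begin{proof}
We transfer the previous example to a simplex, guided by the known isometry between the norm $\|\cdot\|$ and the Hilbert metric of a simplex \citep{delaHarpe1993}. A small common component will take over the role of the heavy tails.

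Identify $\R^d$ with $\{y=(y_0,\dots,y_d)\tr\colon\sum_i y_i=1\}$. Each closed halfspace has the form $\{u\tr y\ge0\}$ with $u\in\R^{d+1}\setminus\{0\}$. Let $\Delta$ be the simplex with vertices $e_0,\dots,e_d$, and $o$ its centroid. Let $U$ be the uniform distribution on the convex hull of the centroids of the facets of $\Delta$. It is the law of the point with coordinates $(1-E_i/\sum_jE_j)/d$, where the $E_i$ are independent standard exponential variables. For a probability vector $\theta=(\theta_1,\dots,\theta_d)$ put
\[ \Phi(t,\theta)=U\Big\{(1-t)y_0\ge\sum_{j=1}^d\theta_jy_j\Big\},\qquad m(t)=U\{(1-t)y_0\ge y_1\}. \]
The function $m$ is continuous and non-increasing, and $m(0)=1/2$. With $b=\max_j\theta_j$ we have $\prod_j(1+\theta_j)\ge(1+b)(2-b)\ge2+(1-b)/d$, and so
\[ \Phi(0,\theta)=\PP\Big(E_0\le\sum_j\theta_jE_j\Big)=1-\prod_j(1+\theta_j)^{-1}\ge\frac12+\frac{1-b}{6d}. \]
The volume cut off from a convex body by a hyperplane that meets its interior is a $C^1$ function of the hyperplane. Hence the Lipschitz constant of $\Phi(t,\cdot)-\Phi(0,\cdot)$ tends to zero with $t$. The vector $\theta$ is within distance $2(1-b)$ of a basis vector, where $\Phi(t,\cdot)$ equals $m(t)$. Therefore there is $\delta\in(0,1)$ such that
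\begin{equation}\label{slope}
\Phi(t,\theta)\ge m(t)+\frac{1-\max_j\theta_j}{7d}\quad\mbox{for all }\theta\mbox{ and }0\le t\le\delta.
\end{equation}

Let $L=7d(d+2)/\eps$, let $\log T$ be uniform on $[\log\delta-L,\log\delta]$, and write $S(t)=\PP(T\ge t)$. Then
\begin{equation}\label{slow}
S(t/a)\ge S(t)-\frac{\log(1/a)}{L}\ge S(t)-\frac{d(1-a)}{L}\quad\mbox{for }t\ge0,\ \frac1d\le a\le1.
\end{equation}
For $s>0$ let $z_i(s)\in\Delta$ be proportional to the vector with $s$ in position $i$ and ones elsewhere. With $I$ uniform on $\{0,\dots,d\}$ and independent of $T$, let $P^+$ be the law of $z_I(1/(1-T))$ and $P^-$ the law of $z_I(1-T)$. Both are concentrated on
\[ K=\{y\colon(1-\delta)y_i\le y_j\mbox{ for all }i\ne j\}\subset\intr\Delta. \]
Let $M$ be the sum of $U$ and of unit masses at $e_0,\dots,e_d$. For $\lambda\in[0,1]$ and $t\in[0,\delta]$ define
\[
\begin{aligned}
P_\lambda&=\frac{\eps}{d+2}\,M+(1-\eps)\left(\lambda P^++(1-\lambda)P^-\right),\\
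F(t)&=\frac{\eps}{d+2}\,(1+m(t))+\frac{1-\eps}{d+1}\,S(t).
\end{aligned}
\]
The function $F$ is continuous and non-increasing. For $0<t\le\delta$ and $i\ne j$ the open halfspace $G_{ij}(t)=\{(1-t)y_i>y_j\}$ contains exactly one vertex of $\Delta$. Of the points $z_k(s)$ it contains just $z_i(s)$ with $s>1/(1-t)$ and $z_j(s)$ with $s<1-t$. Thus
\begin{equation}\label{root}
P_\lambda(G_{ij}(t))=F(t)\quad\mbox{for all }\lambda.
\end{equation}

Take $x\in K$ and put $\tau=1-\min_ix_i/\max_ix_i\in[0,\delta]$. We show that
\begin{equation}\label{lower}
D(x;P_\lambda)\ge F(\tau).
\end{equation}
Let $x\in H=\{u\tr y\ge0\}$. If no $u_i$ is negative, then $P_\lambda(H)=1$. Otherwise scale $u$ so that its positive coordinates sum to $1$, and let its negative coordinates sum to $-C$. From $u\tr x\ge0$ we get $C(1-\tau)\le1$. The numbers $a=\max_iu_i$ and $b=\max_j(-u_j)/C$ lie in $[1/d,1]$. A point $z_k(s)$ belongs to $H$ if and only if $1-C+(s-1)u_k\ge0$. Hence $H$ contains $z_i(1/(1-T))$ if $u_i=a$ and $aT\ge\tau$, and it contains $z_j(1-T)$ if $u_j=-Cb$ and $bT\ge\tau$. So
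\begin{equation}\label{segments}
(d+1)P^+(H)\ge S(\tau/a),\qquad(d+1)P^-(H)\ge S(\tau/b).
\end{equation}
Moreover,
\begin{equation}\label{gain}
M(H)\ge1+m(\tau)+\frac{1-\min\{a,b\}}{7d}.
\end{equation}
Indeed, this is clear if $H$ contains two vertices, as $m(\tau)\le1/2$. If it does not, then up to a permutation $u=(1,-C\theta_1,\dots,-C\theta_d)\tr$, with $a=1$ and $b=\max_j\theta_j$. Then $M(H)\ge1+\Phi(\tau,\theta)$, and \eqref{slope} applies. By the choice of $L$, inequalities \eqref{slow}, \eqref{segments} and \eqref{gain} give $P_\lambda(H)\ge F(\tau)$, which proves \eqref{lower}.

If $x\in K\setminus\{o\}$, then $\tau>0$ and $x$ lies in some $G_{ij}(t)$ for each $t\in(0,\tau)$. By \eqref{root}, equality holds in \eqref{lower}. If $x\notin K$, then $x$ lies in some $G_{ij}(\delta)$, which misses $K$ and has mass $F(\delta)$. By \eqref{lower}, each halfspace that meets $K$ has at least that mass. The depth of $x$ can therefore be computed from the halfspaces that miss $K$, and on those all $P_\lambda$ agree. We have shown that $D(x;P_\lambda)$ does not depend on $\lambda$ if $x\ne o$.

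It remains to match the values of the continuous function $\gamma(\lambda)=D(o;P_\lambda)$. The halfspaces $\{y_0\ge\sum_j\theta_jy_j\}$ with all $\theta_j>0$ and $\theta_1\to1$ show that $\gamma(1)\le F(0)$. Thus $\gamma(1)\le\gamma(0)$ by \eqref{lower}. The halfspace $H=\{y_0\le1/(d+1)\}$ has $P^+(H)=d/(d+1)$ and $P^-(H)=1/(d+1)$, so
\[ \gamma(0)\le\eps+\frac{1-\eps}{d+1}. \]
Any closed halfspace $H'\ni o$ contains a half of each line through $o$, so that $P^+(H')+P^-(H')\ge1$. Also $P^+(H')\ge1/(d+1)$. Hence for $\lambda\ge1/2$
\[ \gamma(\lambda)\ge(1-\eps)\,\frac{1+(d-1)(1-\lambda)}{d+1}. \]
Since $4(1-\eps)(d-1)\ge d+1$, this gives $\gamma(1-4\eps)\ge\gamma(0)$. Consequently $\gamma(\lambda)=\gamma(0)$ for some $\lambda\in[1-4\eps,1]$. The measures $P=P_\lambda$ and $Q=P_0$ have the same depth everywhere, and $P(H)-Q(H)=(1-\eps)\lambda(d-1)/(d+1)$.
\end{proof}

We now ask whether a given $P$ is characterized by its depth. From here on $d\ge2$, and $|x|$ is the Euclidean norm. For $N>d$ write $P\in\mathcal P_N$ if $P\ge c(1+|x|)^{-N}\,dx$ as measures, for some $c>0$. The class $\mathcal P_{d+1}$ consists of all mixtures of an arbitrary distribution with a positive amount of the spherical Cauchy law, so it is dense in total variation. We need a range theorem for the Radon transform, essentially due to \citet{Solmon1987} and \citet{Madych_Solmon1988}. A proof is included because the form of the bound matters.

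\begin{lemma*}
Let $k\ge1$ be an integer. Suppose that $g\in C^\infty(\Sph\times\R)$ vanishes for $|t|\ge R$, that $g(-u,-t)=-g(u,t)$, and that $\int t^jg(u,t)\,dt=0$ for all $u$ and $0\le j\le k-2$. Then there is a continuous $h\colon\R^d\to\R$ with
\[ \int_{\R^d}h=0,\qquad\int_{H(u,t)}h=g(u,t),\qquad|h(x)|\le C\|g\|_{C^\ell}(1+|x|)^{-d-k}, \]
where $C$ and $\ell$ depend only on $d$, $k$ and $R$.
\end{lemma*}

\begin{proof}
Put $\Psi(su)=is\int e^{ist}g(u,t)\,dt$ for $s\in\R$ and $u\in\Sph$. The symmetry of $g$ makes $\Psi$ well defined, and $\Psi(-\xi)=\overline{\Psi(\xi)}$. By the moment conditions, $g=\partial_t^{k-1}g_1$ for a smooth $g_1$ that vanishes for $|t|\ge R$. So $\Psi(su)$ is a constant multiple of $s^k\int e^{ist}g_1(u,t)\,dt$. It follows that for $\xi\ne0$ and $|\gamma|\le d+k+1$
\[ |\partial^\gamma\Psi(\xi)|\le C\|g\|_{C^\ell}|\xi|^{k-|\gamma|}(1+|\xi|)^{-d-k-1}. \]
The inverse Fourier transform $h$ of $\Psi$ is real, continuous and bounded by $C\|g\|_{C^\ell}$. Split $\Psi$ by a smooth dyadic partition of unity. By integration by parts, the piece with $|\xi|$ of order $2^j$ contributes at most $C\|g\|_{C^\ell}2^{j(d+k)}\min\{1,(2^j|x|)^{-d-k-1}\}$ to $|h(x)|$. Summation over $j\in\mathbb Z$ gives the bound. Finally, $\int h=\Psi(0)=0$, and the image of $h\,dx$ under $x\mapsto u\tr x$ has Fourier transform $\Psi(su)$, so its density is $-\partial_tg(u,t)$.
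\end{proof}

Call a hyperplane \emph{tangent} if, for some region $D_\alpha$ with non-empty interior, it is the only supporting hyperplane of $D_\alpha$ at some boundary point. This notion depends on the depth alone. The sufficiency part of the next theorem follows the idea of \citet{Kong_Zuo2010}; the new part is the necessity.

\begin{theorem}\label{criterion}
A distribution $P\in\mathcal P_{d+1}$ is characterized by its depth if and only if its tangent hyperplanes are dense in the set of all hyperplanes.
\end{theorem}

\begin{proof}
Write $D=D(\cdot;P)$, and let $Q$ be any distribution with depth $D$. Let $H$ be the outer closed halfspace bounded by a hyperplane tangent to $D_\alpha$ at $x$. Then
\begin{equation}\label{tangent}
Q(\intr H)\le\alpha\le Q(H).
\end{equation}
The second inequality holds as $x\in H\cap D_\alpha$. For the first, take $x_n\to x$ outside $D_\alpha$ and $u_n\in\Sph$ with $Q(H(u_n,u_n\tr x_n))<\alpha$. These halfspaces miss $D_\alpha$, so $u_n$ tends to the unique outer normal at $x$, and Fatou's lemma applies.

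Since \eqref{tangent} holds also for $P$, dominated convergence shows that $P(H)=Q(H)$ whenever $\partial H$ is a limit of tangent hyperplanes and is null for $P+Q$. The latter condition excludes only countably many hyperplanes in each direction. If the tangent hyperplanes are dense, then $P=Q$ by the Cram\'er--Wold theorem.

Suppose that they are not dense. Put the origin at a point of maximal depth, and set
\[ \sigma(u,t)=P(\intr H(u,t))-\sup\{D(x)\colon x\in H(u,t)\}\quad\mbox{for }(u,t)\in\Sph\times\R. \]
The first term is lower semicontinuous, and the supremum is upper semicontinuous because the regions $D_\alpha$ are compact. So $\sigma$ is lower semicontinuous. It is positive for $t<0$, since then $P(\intr H(u,t))>P(H(u,0))\ge D(0)$. We can choose a compact set $W\subset\Sph\times(0,\infty)$ with non-empty interior so that one of the following holds:
\begin{itemize}
\item[(a)] $\sigma>0$ on $W$;
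\item[(b)] $\sigma\le0$ on $\Sph\times(0,\infty)$, and $\partial H(u,t)$ is not tangent for any $(u,t)\in W$.
\end{itemize}
Take a smooth non-zero $g_0\ge0$ supported in $W$, and apply the Lemma with $k=1$ to $g(u,t)=g_0(u,t)-g_0(-u,-t)$. For small $\eps>0$, $Q=P+\eps h\,dx$ is a probability measure different from $P$. The function $g$ is negative only on $-W$, where $\sigma$ has a positive minimum. For small $\eps$ we therefore have $Q(H)\ge\sup_HD$ for all closed halfspaces $H$, that is, $D(\cdot;Q)\ge D$.

For the opposite inequality fix $x$ and $\alpha>D(x)$. As $g\le0$ outside $W$, it suffices to find an open or closed halfspace that contains $x$, has $P$-mass at most $\alpha$, and has parameters $(u,t)\notin W$. In case (a) take any closed halfspace containing $x$ with mass less than both $\alpha$ and $D(x)+\min_W\sigma$.

Consider case (b). For $x=0$ we can take $t=0$, so let $x\ne0$. Suppose first that $D_\alpha$ has interior points. The boundary points with a unique supporting hyperplane are dense in $\partial D_\alpha$ \citep[Section~2.2]{Schneider2014}, so one of them lies between $x$ and an interior point of $D_\alpha$. The outer open halfspace at that point is as required, by \eqref{tangent}. If $D_\alpha$ has no interior points, the compact convex set $K=D_\alpha\cup\{0\}$ is orthogonal to some $v\in\Sph$ with $v\tr x\ge0$. Choose $u$ and $t$ with $u\tr x>t>\max_{y\in K}u\tr y\ge0$. For $\lambda>0$ the halfspace $H(u+\lambda v,t)$ misses $K$. Its interior contains $x$ and, by (b), has mass at most $\alpha$. Its distance from the origin tends to zero as $\lambda\to\infty$, so its normalized parameters eventually leave $W$.
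\end{proof}

The exponent $d+1$ in this description is the best possible.

\begin{proposition*}
For each $N>d+1$ some $P\in\mathcal P_N$ is characterized by its depth, although its tangent hyperplanes are not dense.
\end{proposition*}

\begin{proof}
We may assume that $N\le d+2$. For $\delta\in(0,1)$ let $f_\delta$ be the probability density proportional to
\[ (1+|x|^2)^{-(2d+1)/4}(1+\delta^2|x|^2)^{-(2N-2d-1)/4}, \]
and let $G(r)$ be its integral over $H(u,r)$, $u\in\Sph$. All bounds and constants below are uniform in $\delta$. On $[1,2]$ each derivative of $G$ is bounded, and $G'$ is bounded away from zero. Also
\begin{equation}\label{fdelta}
f_\delta(x)\ge c\,\delta^{d+1/2}(1+\delta|x|)^{-d-2}.
\end{equation}

We add a small corner to some depth regions of $f_\delta$. Fix a smooth positive convex function $\mu$ on $\R^{d-1}$ that is constant near $0$ and equals $|y|$ for $|y|\ge1$. For $u=(u_1,u')$ let
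\[ n(u)=u_1\sqrt{1+\delta^2\mu\left(u'/(\delta u_1)\right)^2}\quad\mbox{if }u_1>0, \]
and $n(u)=|u|$ otherwise. The function $n$ is convex, positively homogeneous, smooth off the origin, and linear near $e_1$. The difference $A(u)=n(u)-|u|$ vanishes outside the cone $\Gamma=\{|u'|\le\delta u_1\}$, and $y\mapsto\delta^{-2}A(1,\delta y)$ is bounded with all its derivatives. In particular, $A(1,\cdot)$ has a bounded Hessian. So there is a constant $b_0>0$ such that $|u|+bA(u)$ is convex whenever $-b_0\le b\le1$.

Choose a smooth function $b\colon\R\to[-b_0,1]$ with bounded derivatives that is supported in $(1,2)$, equals $1$ on an interval, and satisfies $\int rb(r)G'(r)\,dr=0$. A fixed narrow bump minus a suitable multiple of a fixed disjoint bump will do. Put $q(u,r)=r(|u|+b(r)A(u))$. For small $\delta$ and $u\in\Sph$ the map $q(u,\cdot)$ is an increasing diffeomorphism of $\R$, and we define $g_0$ by
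\[ g_0(u,q(u,r))=G(r)-G(q(u,r)). \]
This function vanishes unless $u\in\Gamma$ and $1<t<2$, and
\[ \int g_0(u,t)\,dt=-\int(q(u,r)-r)G'(r)\,dr=0. \]
Let $g(u,t)=g_0(u,t)-g_0(-u,-t)$, $B=\operatorname{diag}(1,\delta,\dots,\delta)$, and
\[ \tilde g(v,t)=\delta^{-2}g\left(Bv/|Bv|,\,t/|Bv|\right). \]
Then $\tilde g$ vanishes unless $|v'|\le|v_1|$ and $|t|\le2$. The value $g_0(u,t)$ is a smooth function of $(A(u),t)$ that has bounded derivatives and vanishes for $A(u)=0$. Hence $\tilde g$ is bounded with all its derivatives. Let $\tilde h$ be given by the Lemma for $\tilde g$ and $k=2$. The function $h(x)=\delta^{d+1}\tilde h(Bx)$ has integral $g(u,t)$ over $H(u,t)$, and by \eqref{fdelta}
\[ |h(x)|\le C\delta^{d+1}(1+\delta|x|)^{-d-2}\le f_\delta(x)/2 \]
for small $\delta$. Thus $f_\delta+h$ is the density of some $X\sim P\in\mathcal P_N$ with finite expectation.

By construction, $P(H(u,q(u,r)))=G(r)$ for $r\ge0$. So the depth regions with interior points are the sets $D_{G(r)}$, $r>0$, and $q(\cdot,r)$ are their support functions. If $b(r)=1$, the hyperplanes $\partial H(u,q(u,r))$ with $u$ near $e_1$ touch $D_{G(r)}$ only in one common point, and they support no other region. This gives an open set of hyperplanes that are not tangent. On the other hand, $\partial H(u,r)$ is tangent for all $u\notin\Gamma$ and $r>0$, because near $ru$ the boundary of $D_{G(r)}$ is a sphere.

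Let $Y\sim Q$ have the depth of $P$. Since $H(u,q(u,r))$ meets $D_{G(r)}$, we have $Q(H(u,t))\ge P(H(u,t))$ for $t>0$. If $u\notin\Gamma$, equality holds for almost all $t>0$ by \eqref{tangent}, whose proof needed no assumption on $P$. Therefore $u\tr Y$ stochastically dominates $u\tr X$ if $-u\notin\Gamma$, and the two have the same law if also $u\notin\Gamma$. The directions of the second kind span $\R^d$, so $Y$ has the same finite expectation as $X$. Stochastically ordered variables with equal expectations have the same law. Hence $u\tr Y$ and $u\tr X$ have the same law for all $u$ with $-u\notin\Gamma$, and $Q=P$.
\end{proof}

Recall that $P$ is halfspace symmetric if its maximal depth is at least $1/2$. Our last result shows that every continuous density in $\mathcal P_N$ without this symmetry is a mixture of singular distributions that share its depth.

\begin{theorem}\label{split}
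Let $X\sim P\in\mathcal P_N$ for some $N>d$. Suppose that $P$ has a continuous density and is not halfspace symmetric. Then there is a Borel function $T$ such that $T(X)$ is uniform on $[0,1]$ and, for almost every $s$, the conditional law $P_s$ of $X$ given $T(X)=s$ satisfies $D(\cdot;P_s)=D(\cdot;P)$. Outside a null set of $s$, the measures $P_s$ are mutually singular, and singular with respect to the Lebesgue measure.
\end{theorem}

\begin{proof}
We superimpose ever faster oscillations, as in the method of convex integration \citep{DeLellis_Szekelyhidi2009}. Let $f$ be the density, and note that $G(u,t)=P(H(u,t))$ is continuous. Fix $\beta$ with $\max_xD(x;P)<\beta<1/2$. Denote by $\mathcal V$ the space of bounded continuous functions whose $P$-integral vanishes over $\R^d$ and over each halfspace $H$ with $P(H)<\beta$.

We first show that each $x_0\in\R^d$ has an open ball $B\ni x_0$ and a vector $v\in\Sph$ such that, for every continuous $a$ with compact support in $B$,
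\begin{equation}\label{wave}
\lim_{\lambda\to\infty}\ \inf_{\varphi\in\mathcal V}\ \sup_x\left|a(x)\cos(\lambda v\tr x)-\varphi(x)\right|=0.
\end{equation}
As $\Sph$ is connected, $G(v,v\tr x_0)=1/2$ for some $v$. Choose $B$ and a neighborhood $V$ of $\{v,-v\}$ in $\Sph$ so that $G(u,u\tr x)>\beta$ for $u\in V$ and $x\in B$. Then $H(u,t)$ misses $B$ whenever $u\in V$ and $G(u,t)<\beta$. Let $\kappa$ be a smooth even function on $\Sph$, supported in $V$ and equal to $1$ near $\pm v$. By uniform approximation we may assume that $\phi=af$ is smooth. Take an even integer $k\ge N-d$, and set
\[ \phi_\lambda(x)=(i\lambda)^{-k}\partial_v^k\left(\phi(x)\cos(\lambda v\tr x)\right),\qquad g_\lambda(u,t)=(1-\kappa(u))\int_{H(u,t)}\phi_\lambda. \]
The function $\phi_\lambda$ is supported in $B$ and differs from $\phi(x)\cos(\lambda v\tr x)$ by $O(1/\lambda)$. With $\hat\phi(\xi)=\int e^{i\xi\tr x}\phi(x)\,dx$ we have
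\[ \int e^{ist}g_\lambda(u,t)\,dt=(1-\kappa(u))\,\frac{s^{k-1}(u\tr v)^k}{2i\lambda^k}\left(\hat\phi(su+\lambda v)+\hat\phi(su-\lambda v)\right). \]
So $g_\lambda$ satisfies the assumptions of the Lemma, with $R$ independent of $\lambda$. On the support of $1-\kappa$ we have $|su\pm\lambda v|\ge c(|s|+\lambda)$. As $\hat\phi$ is a Schwartz function, $g_\lambda\to0$ with all derivatives. The functions $h_\lambda$ from the Lemma thus satisfy $\sup|h_\lambda|/f\to0$. The integral of $\phi_\lambda-h_\lambda$ over $H(u,t)$ is $\kappa(u)\int_{H(u,t)}\phi_\lambda$, which vanishes if $G(u,t)<\beta$. Hence $(\phi_\lambda-h_\lambda)/f\in\mathcal V$, and \eqref{wave} follows.

Call a function $\theta(x,s)=\int_0^s\rho(x,r)\,dr$ on $\R^d\times[0,1]$ admissible if $\inf\rho>0$ and $\rho=1+\sum_j\varphi_j(x)b_j(s)$, where the sum is finite, $\varphi_j\in\mathcal V$, and the $b_j$ are continuous with integral zero. Then each $\theta(x,\cdot)$ is a distribution function on $[0,1]$, and
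\begin{equation}\label{independent}
\int_H\theta(x,s)\,dP(x)=sP(H)\quad\mbox{if }H=\R^d\mbox{ or }H\mbox{ is a halfspace with }P(H)<\beta.
\end{equation}
Let $\theta$ be admissible, and let $\chi\colon\R^d\to[0,1/2]$ be continuous with compact support in a ball $B$ as above. The function $\chi\rho(1-2\theta)=\chi\,\partial_s(\theta(1-\theta))$ is at most $\rho/2$ in absolute value, and its integral in $s$ is zero. It is a finite sum of terms $a_j(x)\tilde b_j(s)$, with $a_j$ compactly supported in $B$ and, after subtracting means, $\int\tilde b_j=0$. Applying \eqref{wave} to each $a_j$, we obtain for large $\lambda$ admissible functions
\[ \theta^\lambda=\theta+\chi\,\theta(1-\theta)\cos(\lambda v\tr x)+o(1), \]
where the error is uniform. By the Riemann--Lebesgue lemma, $\theta^\lambda\to\theta$ weakly in $L^2(P\otimes ds)$, while $\|\theta^\lambda-\theta\|_2^2\to\frac12\|\chi\theta(1-\theta)\|_2^2$.

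Choose countably many such functions $\chi$ whose sets of positivity cover $\R^d$, and list them as $\chi_1,\chi_2,\dots$, each infinitely often. Starting from $\theta_1(x,s)=s$, we can find admissible $\theta_n$ with
\[ |\langle\theta_{n+1}-\theta_n,\theta_j\rangle|\le2^{-n}\mbox{ for }j\le n,\qquad\|\theta_{n+1}-\theta_n\|_2\ge\tfrac12\|\chi_n\theta_n(1-\theta_n)\|_2. \]
For $m>n$ the first condition gives $\|\theta_m-\theta_n\|_2^2\le\|\theta_m\|_2^2-\|\theta_n\|_2^2+2^{2-n}$. So the bounded sequence $\|\theta_n\|_2$ converges, and then $\theta_n$ converges in $L^2$ to some $\theta$. The second condition forces $\theta(1-\theta)=0$. As the $\theta_n$ are non-decreasing in $s$, the limit $\theta$ is almost everywhere the indicator of $\{T(x)\le s\}$, where $T(x)=1-\int_0^1\theta(x,s)\,ds$. Passing to the limit in \eqref{independent}, we see that $T(X)$ is uniform and independent of each event $\{X\in H\}$ with $P(H)<\beta$.

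For almost every $s$, therefore, $P_s(H(u,t))=G(u,t)$ on a fixed countable dense subset of the open set $\{G<\beta\}$. By Fatou's lemma, $P_s(\intr H(u,t))\le G(u,t)\le P_s(H(u,t))$ on the whole of that set, and continuity of $G$ in $t$ turns these into equalities. By monotonicity in $t$, $P_s(H(u,t))\ge\beta$ whenever $G(u,t)\ge\beta$. Since $D(\cdot;P)<\beta$, the depths of $P_s$ and $P$ coincide. Finally, almost every $P_s$ is concentrated on $\{T=s\}$. These sets are disjoint, and they are Lebesgue null because $f>0$.
\end{proof}

Theorems~\ref{range} and~\ref{bounded} settle how far apart, on halfspaces, two distributions with the same depth can be. We do not know whether the value $(d-1)/(d+1)$ is attained, and not only approached, by distributions with bounded support. Theorem~\ref{criterion} answers the question of \citet{Nagy2021} for all distributions with a Cauchy component. For arbitrary distributions that question remains open, and the Proposition shows that density of the tangent hyperplanes cannot be the general answer.

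\end{document}
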